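\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\L{\mathscr{L}}
\def\LL{\widetilde{\mathscr{L}}}
\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\E{\mathcal{E}}
\def\OO{\mathbb{O}}
\def\z{\zeta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf Schauder type estimates for degenerate Kolmogorov equations via a smooth mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Schauder type estimates of Polidoro, Rebucci and Stroffolini for the hypoelliptic equation
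\[
\sum_{i,j=1}^m a_{ij}\partial^2_{x_ix_j}u+\langle Bx,\nabla u\rangle-\partial_t u=f
\]
with Dini continuous $f$. Dilation invariance is not assumed. We write $u$ as one mollification of $u$ minus an integral of mollifications of $f$, all with smooth compactly supported kernels, and we differentiate under the integral sign. No Dirichlet problem, maximum principle, singular integral or intrinsic Taylor expansion is needed. The same formula gives the estimates for Dini continuous coefficients $a_{ij}$ and, as a by-product, the intrinsic Taylor formula under weaker assumptions.
\end{abstract}

\section{Introduction}

Let $1\le m\le N$, and let $A=(a_{ij})$ and $B$ be real constant matrices of size $m\times m$ and $N\times N$. This note concerns the Kolmogorov operator
\begin{equation}\label{L}
\L:=\sum_{i,j=1}^m a_{ij}\partial^2_{x_ix_j}+Y,\qquad Y:=\langle Bx,\nabla\rangle-\partial_t,
\end{equation}
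acting on functions of $z=(x,t)\in\R^{N+1}$. By $Yu(x,t)$ we mean the derivative of $s\mapsto u(e^{sB}x,t-s)$ at $s=0$. We work in the setting of Polidoro, Rebucci and Stroffolini \cite{PRS}, which we now describe.

\medskip\noindent
{\bf [H.1]} \ $A$ is symmetric, with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. There are integers $m=m_0\ge\dots\ge m_\kappa\ge1$ with sum $N$ such that
\[
B=\begin{pmatrix}
\ast&\ast&\dots&\ast&\ast\\
B_1&\ast&\dots&\ast&\ast\\
\OO&B_2&\dots&\ast&\ast\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
\OO&\OO&\dots&B_\kappa&\ast
\end{pmatrix},
\]
where $B_j$ has size $m_j\times m_{j-1}$ and rank $m_j$, and the blocks $\ast$ are arbitrary.

\begin{definition}\label{def-C2}
For an open set $\Omega\subset\R^{N+1}$, the space $C^2_\L(\Omega)$ consists of the functions $u$ such that $u$, $\partial_{x_i}u$, $\partial^2_{x_ix_j}u$ $(i,j\le m)$ and $Yu$ exist and are continuous in $\Omega$. A classical solution is a function in this space that satisfies the equation pointwise. The symbol $\partial^2$ denotes $Y$ or any of the derivatives $\partial^2_{x_ix_j}$ with $i,j\le m$.
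\end{definition}

The definition in \cite{PRS} also asks that $\partial_{x_i}u(e^{sB}x,t-s)-\partial_{x_i}u(x,t)=o(|s|^{1/2})$. We do not need this condition.

The group law and the dilations attached to $\L$ by Lanconelli and Polidoro \cite{LP} are
\[
(x,t)\circ(\xi,\tau):=(\xi+e^{-\tau B}x,\,t+\tau),\qquad \delta_r(x,t):=(D_rx,r^2t),
\]
where $D_r:=\mathrm{diag}(rI_{m_0},r^3I_{m_1},\dots,r^{2\kappa+1}I_{m_\kappa})=\mathrm{diag}(r^{\alpha_1},\dots,r^{\alpha_N})$. We put
\[
\|(x,t)\|_K:=\max\big\{|x_1|^{1/\alpha_1},\dots,|x_N|^{1/\alpha_N},|t|^{1/2}\big\},\qquad d_K(z,\z):=\|\z^{-1}\circ z\|_K,
\]
and $\Q_r(\z):=\{z: d_K(z,\z)<r\}$, $\Q_r:=\Q_r(0)$. Thus $\Q_r$ is an open Euclidean box, and $\Q_r(\z)=\z\circ\delta_r\Q_1$.

\begin{definition}
The modulus of continuity of $f:\Q_1\to\R$ is
\[
\omega_f(r):=\sup\big\{|f(z)-f(\z)|:\ z,\z\in\Q_1,\ d_K(z,\z)<r\big\}.
\]
We call $f$ Dini continuous when $\int_0^1\omega_f(r)\,dr/r$ is finite.
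\end{definition}

With a modulus $\omega$ we associate the function
\begin{equation}\label{star}
\omega^*(d):=\int_0^1\min\Big\{1,\frac dr\Big\}\frac{\omega(r)}r\,dr
\ \le\ \int_0^d\frac{\omega(r)}r\,dr+d\int_d^1\frac{\omega(r)}{r^2}\,dr .
\end{equation}
Equality holds for $d\le1$; for $d>1$ the last integral is read as zero. The main result is the following.

\begin{theorem}\label{th-1}
Assume {\rm\bf[H.1]}. Let $u$ be a classical solution to $\L u=f$ in $\Q_1$, with $f$ Dini continuous. There is a constant $c=c(B,\lambda,\Lambda)$ such that, for all $z,\z\in\Q_{1/2}$ and $d:=d_K(z,\z)$,
\begin{description}
\item[\it i)] $\displaystyle|\partial^2u(z)|\le c\Big(\sup_{\Q_1}|u|+\int_0^1\frac{\omega_f(r)}r\,dr\Big)$;
\item[\it ii)] $\displaystyle|\partial^2u(z)-\partial^2u(\z)|\le c\Big(d\,\sup_{\Q_1}|u|+\omega_f^*(d)\Big)$.
\end{description}
\end{theorem}

By \eqref{star}, this contains \cite[Theorem 1.5]{PRS}. There, {\it i)} is stated at the origin with the additional term $|f(0)|$, and {\it ii)} is stated in $\Q_{1/4}$ with the additional term $d\sup|f|$.

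We also recover \cite[Theorem 1.6]{PRS}. It concerns the operator $\LL$ obtained from \eqref{L} by letting the $a_{ij}$ depend on $z$, under the following assumption.

\medskip\noindent
{\bf [H.2]} \ For each $z$, the matrix $A(z)=(a_{ij}(z))$ is symmetric with eigenvalues in $[\lambda,\Lambda]$.

\begin{theorem}\label{th-2}
Let $B$ be as in {\rm\bf[H.1]} and assume {\rm\bf[H.2]}. Let $u$ be a classical solution to $\LL u=f$ in $\Q_1$, with $f$ and the $a_{ij}$ Dini continuous. Put $\omega_a:=\max_{i,j}\omega_{a_{ij}}$ and $M:=\sum_{i,j=1}^m\sup_{\Q_1}|\partial^2_{x_ix_j}u|$. Then, for all $z,\z\in\Q_{1/2}$ and $d:=d_K(z,\z)$,
\[
|\partial^2u(z)-\partial^2u(\z)|\le c\Big(d\,\sup_{\Q_1}|u|+\omega_f^*(d)+M\omega_a^*(d)\Big),\qquad c=c(B,\lambda,\Lambda).
\]
\end{theorem}

In \cite{PRS} both theorems depend on an intrinsic Taylor formula. Here that formula plays no role in their proofs, and we obtain it at the end.

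\begin{theorem}\label{taylor}
Assume {\rm\bf[H.1]}, and let $u\in C^2_\L(\Omega)$ and $z\in\Omega$. Then, as $w=(y,s)\to0$,
\[
u(z\circ w)=u(z)+\sum_{i=1}^m\partial_{x_i}u(z)y_i+\frac12\sum_{i,j=1}^m\partial^2_{x_ix_j}u(z)y_iy_j-Yu(z)s+o(\|w\|_K^2).
\]
\end{theorem}

If $z=(x,t)$ and $z\circ w=(\xi,\tau)$, then $y=\xi-e^{(t-\tau)B}x$. In \cite[Theorem 1.2]{PRS} the polynomial is written with $\xi_i-x_i$ in place of $y_i$. The two coincide when the first $m$ rows of $B$ vanish. Otherwise $y_i$ must be used, as the functions $u=x_i$ show.

\medskip

Let us compare our argument with the earlier ones. The proof in \cite{PRS} follows Wang \cite{Wang}. One solves Dirichlet problems on shrinking boxes, and controls the differences of their solutions by the maximum principle and by interior estimates derived from the fundamental solution. The limit is then identified by means of bounds for singular integrals and of the Taylor formula. The latter is proved along chains of integral curves, as in \cite{PPP,PP}. Biagi, Bramanti and Stroffolini \cite{BBS} prove global Dini estimates when the blocks $\ast$ vanish, using singular integrals and interpolation inequalities. Pointwise estimates in $L^p$ form are obtained by blow-up in \cite{IR}. For H\"older data there are proofs by potential theory \cite{Manfredini,DFP,LPP}, by semigroups \cite{Lunardi}, by Safonov's method \cite{IM} and by Campanato's method \cite{DY,Loher}. The articles \cite{BBS,DY,LPP} allow data that are only measurable in time, a case that we do not consider.

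Our proof rests on the identity
\begin{equation}\label{idea}
u=u_R-\int_0^Rf_r\,r\,dr,
\end{equation}
where $u_r$ and $f_r$ are mollifications of $u$ and $f$ at scale $r$. Each derivative $\partial^2$ of a mollification costs $r^{-2}$ times the oscillation of the mollified function, and an increment of length $d$ gains the factor $\min\{1,d/r\}$. Integration in $r$ gives exactly $\omega_f^*(d)$. For $f=0$ this is the usual proof of the interior estimates, which the perturbative methods need before they start. The point is that the same computation proves all of Theorem \ref{th-1}. As the kernels are smooth and compactly supported, there are no principal values or tails to estimate, and $u$ does not have to be localized.

The ingredients have a long history. The material of Section 2 is known \cite{Hormander,LP}, and we prove it only to make the note self-contained. Cutting off a fundamental solution is the classical construction of a parametrix. Formula \eqref{idea} is a smooth counterpart of the mean value formulas on level sets of the fundamental solution, due to Kuptsov and to Garofalo and Lanconelli; see \cite{GL,CL}. Splitting a singular kernel into smooth pieces, one for each scale, is standard in harmonic analysis. It is the basis of the Schauder estimates of Hairer \cite{Hairer}, which Mayorcas and Singh \cite{MS} extended to homogeneous groups. Mollification was used to prove elliptic Schauder estimates by Trudinger \cite{Trudinger}. Integrals over scales of kinetic mollifiers, built from trajectories, appear in \cite{DNZ,Niebel}.

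\medskip

Section 2 deals with scaling and with the fundamental solution. Section 3 contains \eqref{idea} and the estimate for mollifications, and Section 4 completes the proof of Theorem \ref{th-1}. Theorems \ref{th-2} and \ref{taylor} are proved in Sections 5 and 6. Throughout, $c$ denotes a positive constant that depends only on $\lambda$, $\Lambda$ and $B$ with its block structure, and that may change from line to line.

\section{Invariance properties and fundamental solution}

The derivatives $\partial_{x_i}u(z)$ and $Yu(z)$ are obtained by differentiating $u(z\circ(se_i,0))$ and $u(z\circ(0,-s))$ at $s=0$. Hence $\partial_{x_i}$, $Y$ and $\L$ commute with left translations. For $u\in C^2_\L(\Omega)$ and $\phi\in C_0^\infty(\Omega)$ we have
\begin{equation}\label{parts}
\int\phi\,\L u=\int u\,\L^*\phi,\qquad
\L^*\phi:=\sum_{i,j=1}^ma_{ij}\partial^2_{x_ix_j}\phi-\dive(\phi\,Bx)+\partial_t\phi .
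\end{equation}
For the second order part, this is integration by parts in $x_1,\dots,x_m$. For $Y$, differentiate at $s=0$ the identity $\int u(e^{sB}x,t-s)\phi(x,t)=e^{-s\tr B}\int u(x,t)\phi(e^{-sB}x,t+s)$.

Let $B^{(r)}:=r^2D_r^{-1}BD_r$. Its block $(i,j)$ is that of $B$ multiplied by $r^{2(j-i+1)}$. Therefore $B^{(r)}$ extends continuously to $r\in[0,1]$, and it always has the form in {\bf[H.1]}, with the same blocks $B_1,\dots,B_\kappa$. We write $\circ_r$, $Y_r$, $\L_r^*$ for the objects defined with $B^{(r)}$ in place of $B$. For $r>0$,
\begin{equation}\label{scaling}
\begin{gathered}
\delta_r(p\circ_rw)=\delta_rp\circ\delta_rw,\\
Y_r[v(\delta_r\,\cdot)]=r^2(Yv)(\delta_r\,\cdot),\qquad
\L_r^*[v(\delta_r\,\cdot)]=r^2(\L^*v)(\delta_r\,\cdot).
\end{gathered}
\end{equation}
The map $(r,p,w)\mapsto p\circ_rw$ is continuous, and $0$ is the identity for each $r$. By compactness we can fix $\theta=\theta(B)\in(0,\frac16]$ such that $\overline{\Q_\theta}\circ_r\overline{\Q_{1/2}}$ and $\overline{\Q_{1/2}}\circ_r\overline{\Q_\theta}$ lie in $\Q_1$ for all $r\in[0,1]$. Then $\Q_\theta(z)\subset\Q_1$ for $z\in\Q_{1/2}$, and by \eqref{scaling}
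\begin{equation}\label{incl}
\Q_{r/2}(z)\subset\Q_r(\z)\qquad\text{if}\quad d_K(z,\z)\le\theta r,\quad 0<r\le1 .
\end{equation}

Let $\bar A$ be the $N\times N$ matrix $\mathrm{diag}(A,\OO)$. For $r\in[0,1]$ and $s>0$ set
\[
C_r(s):=\int_0^se^{\sigma B^{(r)}}\bar A\,\big(e^{\sigma B^{(r)}}\big)^Td\sigma,\qquad
G_r(x,-s):=\frac{\exp\big(-\frac14\langle C_r(s)^{-1}x,x\rangle\big)}{\sqrt{(4\pi)^N\det C_r(s)}},
\]
and $G_r(x,t):=0$ for $t\ge0$. The function $G:=G_1$ is the fundamental solution of $\L^*$ with pole at the origin, but we only use the following facts.

\begin{lemma}\label{gauss}
The matrix $C_r(s)$ is positive definite, so that $G_r(\cdot,-s)$ is a probability density. Outside the origin, $G_r$ is smooth and $\L_r^*G_r=0$. Each derivative of $G_r$ is bounded on $\Q_1\setminus\Q_{1/4}$ in terms of its order and of $B,\lambda,\Lambda$. Finally, $G_r=r^QG(\delta_r\,\cdot)$ for $0<r\le 1$, where $Q:=\alpha_1+\dots+\alpha_N$.
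\end{lemma}

\begin{proof}
Suppose that $\langle C_r(s)\xi,\xi\rangle=0$, and split $\eta(\sigma):=(e^{\sigma B^{(r)}})^T\xi$ into blocks $\eta_0,\dots,\eta_\kappa$. Then $\eta_0=0$ on $[0,s]$. If $\eta_0,\dots,\eta_{j-1}$ vanish there, then $0=\eta_{j-1}'=B_j^T\eta_j$, and $\eta_j=0$ because $B_j^T$ is injective. Hence $\xi=0$.

For $0<\rho\le1$ we have $e^{\rho^2\sigma B^{(r)}}=D_\rho e^{\sigma B^{(r\rho)}}D_\rho^{-1}$ and $\rho^2D_\rho^{-1}\bar AD_\rho^{-1}=\bar A$, whence
\[
C_r(\rho^2s)=D_\rho\,C_{r\rho}(s)\,D_\rho .
\]
The case $r=1$ gives the last assertion. By compactness in $r$ and $A$, we have $c^{-1}I\le C_r(1)\le cI$. The same identity then yields $c^{-1}s^{2\kappa+1}I\le C_r(s)\le cs\,I$ for $0<s\le1$. Consequently, for $-1\le t<0$, each derivative of $G_r$ is bounded by a constant times $(1+|x|)^n|t|^{-n}e^{-|x|^2/(c|t|)}$ for some $n$, uniformly in $r$. This proves the smoothness across $\{t=0,\ x\ne0\}$ and the stated bounds.

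The Fourier transform of $G_r(\cdot,-s)$ is $e^{-\langle C_r(s)\xi,\xi\rangle}$. That of $(\L_r^*G_r)(\cdot,-s)$ is the same function multiplied by
\[
\big\langle\big(C_r'(s)-\bar A-B^{(r)}C_r(s)-C_r(s)(B^{(r)})^T\big)\xi,\xi\big\rangle .
\]
This vanishes, by the fundamental theorem of calculus applied to the integrand defining $C_r(s)$.
\end{proof}

\section{Preliminary results}

Fix $\chi\in C_0^\infty(\Q_{1/2})$ with $\chi=1$ in $\Q_{1/4}$. Put $\chi_r:=\chi(\delta_{1/r}\,\cdot)$ and $\dot\chi:=\partial_r\chi_r|_{r=1}$. For $0<r\le1$ define
\[
\varphi_r:=-\L_r^*\big((1-\chi)G_r\big),\qquad \psi_r:=\dot\chi\,G_r .
\]
Both functions vanish in $\Q_{1/4}$. Since $\L_r^*G_r=0$, both also vanish outside the support of $\chi$. By Lemma \ref{gauss},
\begin{equation}\label{kernels}
\varphi_r,\psi_r\in C_0^\infty(\Q_{1/2}),\qquad \|\varphi_r\|_{C^3}+\|\psi_r\|_{C^3}\le c .
\end{equation}
For $k\in C_0^\infty(\Q_{1/2})$, the mollification at scale $r$
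\[
(g*_rk)(z):=\int g(z\circ\delta_rw)\,k(w)\,dw
\]
involves only the values of $g$ in $\Q_{r/2}(z)$.

\begin{proposition}[Mean value formula]\label{mean}
Let $0<R\le1$ and let $u$ be a classical solution to $\L u=f$ in $\Q_{R/2}(z)$. Set $u_r:=u*_r\varphi_r$ and $f_r:=f*_r\psi_r$. Then
\begin{equation}\label{mvf}
u(z)=u_R(z)-\int_0^Rf_r(z)\,r\,dr .
\end{equation}
\end{proposition}

\begin{proof}
By left invariance we may take $z=0$. Undoing the dilation by means of \eqref{scaling} and $G_r=r^QG(\delta_r\,\cdot)$, we find
\[
u_r(0)=-\int u\,\L^*\big((1-\chi_r)G\big),\qquad r f_r(0)=\int f\,G\,\partial_r\chi_r .
\]
As $\partial_r\chi_r$ vanishes near the origin, $G\,\partial_r\chi_r$ belongs to $C_0^\infty(\Q_{R/2})$. Thus \eqref{parts} gives
\[
\frac{d}{dr}u_r(0)=\int u\,\L^*(G\,\partial_r\chi_r)=rf_r(0).
\]
It remains to show that $u_r(0)\to u(0)$ as $r\to0$. Integrate the definition of $\varphi_r$ over $\R^N\times(-1,1)$. The terms with $x$-derivatives contribute nothing, and the term with $\partial_t$ gives $\int\varphi_r=\int G_r(x,-1)\,dx=1$. The claim now follows from \eqref{kernels} and the continuity of $u$.
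\end{proof}

The next lemma says that derivatives of a mollification fall on the kernel. It has nothing to do with the equation.

\begin{lemma}\label{moll}
Let $0<r\le1$, and let $g$ be continuous with $|g-g(\z)|\le S$ in $\Q_r(\z)$. Let $F:=g*_rk$, where $k$ is $\varphi_r$ or $\psi_r$. Then $\widetilde F(p):=F(\z\circ\delta_rp)$ is smooth in $\Q_\theta$, and its Euclidean derivatives of orders $1,2,3$ are bounded there by $cS$. In particular,
\begin{align}
r|\partial_{x_i}F(\z)|+r^2|\partial^2F(\z)|&\le cS&&\text{for } i\le m,\label{size}\\
r^2|\partial^2F(z)-\partial^2F(\z)|&\le cS\,\frac{d_K(z,\z)}r&&\text{for } z\in\Q_{\theta r}(\z).\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Subtracting $g(\z)$ from $g$ changes $F$ by a constant, so we may assume $|g|\le S$. For $p=(y,s)\in\Q_\theta$, the substitution $(\xi,\tau)=p\circ_rw$ has Jacobian $1$ and maps $\Q_{1/2}$ into $\Q_1$. By \eqref{scaling},
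\[
\widetilde F(y,s)=\int_{\Q_1}g\big(\z\circ\delta_r(\xi,\tau)\big)\,k\big(\xi-e^{(s-\tau)B^{(r)}}y,\ \tau-s\big)\,d\xi\,d\tau .
\]
The first assertion follows from \eqref{kernels}, since $B^{(r)}$ is bounded. Next, $r\partial_{x_i}F(\z)=\partial_{x_i}\widetilde F(0)$, while $r^2(\partial^2F)(\z\circ\delta_rp)$ equals $\partial^2_{x_ix_j}\widetilde F(p)$ or $Y_r\widetilde F(p)$. These functions of $p$ and their gradients are bounded by $cS$ in the convex set $\Q_\theta$. This gives \eqref{size}. It also gives \eqref{lip}, because $z=\z\circ\delta_rp$ with $|p|\le c\|p\|_K=c\,d_K(z,\z)/r$.
\end{proof}

\section{Proof of Theorem \ref{th-1}}

We may assume that $u$ is bounded. Recall that $\Q_\theta(z)\subset\Q_1$ for every $z\in\Q_{1/2}$. Hence \eqref{mvf} holds in $\Q_{1/2}$ with $R=\theta$, and \eqref{size} gives, in $\Q_{1/2}$ and for $0<r\le\theta$,
\[
|\partial^2u_\theta|\le c\sup_{\Q_1}|u|,\qquad r|\partial_{x_i}f_r|+r^2|\partial^2f_r|\le c\,\omega_f(r).
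\]
By the Dini condition and dominated convergence, we can differentiate \eqref{mvf} under the integral sign, twice in $x_1,\dots,x_m$ or once along an integral curve of $Y$:
\begin{equation}\label{d2u}
\partial^2u=\partial^2u_\theta-\int_0^\theta\partial^2f_r\;r\,dr\qquad\text{in }\Q_{1/2}.
\end{equation}
Assertion {\it i)} follows. For {\it ii)}, observe that
\[
|\partial^2f_r(z)-\partial^2f_r(\z)|\le c\min\Big\{1,\frac dr\Big\}\frac{\omega_f(r)}{r^2},\qquad 0<r\le\theta .
\]
If $d<\theta r$, this is \eqref{lip}. If $d\ge\theta r$, the minimum is at least $\theta$, and we apply \eqref{size} at each of the two points. In the same way $|\partial^2u_\theta(z)-\partial^2u_\theta(\z)|\le c\,d\sup_{\Q_1}|u|$. Inserting these two bounds in \eqref{d2u} gives {\it ii)}.\qed

\section{Dini continuous coefficients}

After the coefficients are frozen at a point $\z$, the right-hand side is known to be Dini continuous only at $\z$. We therefore differentiate only the large scales in \eqref{mvf}, and we bound the small ones as follows.

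\begin{lemma}\label{split}
Let $0<\rho\le R\le1$, and let $u$ be a classical solution to $\L u=g$ in $\Q_R(\z)$, with $|g-g(\z)|\le S$ in $\Q_\rho(\z)$. Put $g_r:=g*_r\psi_r$ and $v_\rho:=u_R-\int_\rho^Rg_r\,r\,dr$. Then
\[
\osc_{\Q_{\theta\rho}(\z)}(u-v_\rho)\le c\,\rho^2S .
\]
\end{lemma}

\begin{proof}
Let $z\in\Q_{\theta\rho}(\z)$. By \eqref{incl}, $\Q_{R/2}(z)\subset\Q_R(\z)$ and $\Q_{\rho/2}(z)\subset\Q_\rho(\z)$. The first inclusion and \eqref{mvf} give $(u-v_\rho)(z)=-\int_0^\rho g_r(z)\,r\,dr$. The second gives $|g_r(z)-g(\z)\int\psi_r|\le cS$ for $r\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
We may assume that $\sup_{\Q_1}|u|$ and $M$ are finite. Put
\[
\omega:=\omega_f+M\omega_a,\qquad \E(h):=h\sup_{\Q_1}|u|+\omega^*(h).
\]
By \eqref{star}, $\E$ is nondecreasing, $\E(0^+)=0$, and $\E(h/\theta^2)\le\E(h)/\theta^2$. Since $\omega$ is nondecreasing, we also have $\omega(h)\le2\E(h)$ for $h\le\frac12$.

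We compare $\partial^2u$ with a difference quotient, which does not depend on where the coefficients are frozen. For $\partial^2=\partial^2_{x_ix_j}$ and for $\partial^2=Y$, respectively, set
\begin{align*}
\Delta_hv(x,t)&:=h^{-2}\big[v(x+he_i+he_j,t)-v(x+he_i,t)-v(x+he_j,t)+v(x,t)\big],\\
\Delta_hv(x,t)&:=h^{-2}\big[v(e^{h^2B}x,t-h^2)-v(x,t)\big].
\end{align*}
In both cases $\Delta_hv(z)$ is an average of values of $\partial^2v$ in $\Q_{3h}(z)$, and $|\Delta_hv(z)|\le2h^{-2}\osc_{\Q_{3h}(z)}v$. We claim that
\begin{equation}\label{claim}
|\Delta_hu(z)-\partial^2u(\z)|\le c\,\E(h)\qquad\text{if}\quad\z\in\Q_{1/2},\quad 0<h\le\theta^3,\quad d_K(z,\z)\le h .
\end{equation}

Let $\L$ be the operator with constant matrix $A(\z)$. The function
\[
g:=\L u=f+\sum_{i,j=1}^m\big(a_{ij}(\z)-a_{ij}\big)\partial^2_{x_ix_j}u
\]
satisfies $|g-g(\z)|\le\omega(r)$ in $\Q_r(\z)$ for $r\le\theta$. By \eqref{size}, the number
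\[
\ell:=\partial^2u_\theta(\z)-\int_0^\theta\partial^2g_r(\z)\,r\,dr
\]
is well defined. Take $v_\rho$ as in Lemma \ref{split}, with $R=\theta$ and $\rho=h/\theta^2$. Using \eqref{lip} for the scales $r\ge\rho$ and \eqref{size} for $r<\rho$, we obtain in $\Q_{\theta\rho}(\z)$
\[
|\partial^2v_\rho-\ell|\le c\Big(\rho\sup_{\Q_1}|u|+\rho\int_\rho^\theta\frac{\omega(r)}{r^2}\,dr+\int_0^\rho\frac{\omega(r)}r\,dr\Big)\le c\,\E(\rho).
\]
Since $3h\le\theta\rho/2$, \eqref{incl} gives $\Q_{3h}(z)\subset\Q_{\theta\rho}(\z)$. Hence, by Lemma \ref{split},
\[
|\Delta_hu(z)-\ell|\le|\Delta_hv_\rho(z)-\ell|+|\Delta_h(u-v_\rho)(z)|\le c\,\E(\rho)+c\,\omega(\rho)\le c\,\E(h).
\]
Choosing $z=\z$ and letting $h\to0$ shows that $\ell=\partial^2u(\z)$. This proves \eqref{claim}.

Now let $z,\z\in\Q_{1/2}$ be distinct. If $d\le\theta^3$, apply \eqref{claim} with $h=d$ to the pairs $(z,\z)$ and $(z,z)$. Both $\partial^2u(\z)$ and $\partial^2u(z)$ lie within $c\,\E(d)$ of $\Delta_du(z)$, as required. If $d>\theta^3$, then \eqref{claim} with $h=\theta^3$ gives $|\partial^2u|\le|\Delta_{\theta^3}u|+c\,\E(\theta^3)\le c\,\E(d)$ throughout $\Q_{1/2}$.
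\end{proof}

\section{Taylor formula}

\begin{proof}[Proof of Theorem \ref{taylor}]
By left invariance we may take $z=0$. Denote by $T(w)$ the polynomial in the statement. Choose $R\le1$ with $\overline{\Q_R}\subset\Omega$, and put $g:=\L u$ and $\omega(r):=\sup_{\Q_r}|g-g(0)|$, so that $\omega(0^+)=0$. Let $v_\rho$ be as in Lemma \ref{split}, with $\z=0$.

Give weight $\alpha_j$ to $x_j$ and weight $2$ to $t$. Let $Z$ be a Euclidean partial derivative of order at most $3$ and of weight at least $3$. Since $\delta_\rho=\delta_r\delta_{\rho/r}$, Lemma \ref{moll} gives $|Z[g_r(\delta_\rho\,\cdot)]|\le c(\rho/r)^3\omega(r)$ in $\Q_\theta$ for $\rho\le r\le R$, and a similar bound for $u_R$. Therefore, in $\Q_\theta$,
\[
\big|Z[v_\rho(\delta_\rho\,\cdot)]\big|\le c\,\rho^3\Big(R^{-3}\sup_{\Q_R}|u|+\int_\rho^R\frac{\omega(r)}{r^2}\,dr\Big)=o(\rho^2)\qquad\text{as }\rho\to0 .
\]
Let $\mathcal P$ be the span of the monomials of weight at most $2$, namely $1$, $x_i$, $x_ix_j$ $(i,j\le m)$ and $t$. By the Euclidean Taylor formula for $v_\rho(\delta_\rho\,\cdot)$ with third order remainder, and by Lemma \ref{split}, there are $P_\rho\in\mathcal P$ such that
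\begin{equation}\label{approx}
u(\delta_\rho\,\cdot)=P_\rho+o(\rho^2)\qquad\text{uniformly in }\Q_\theta .
\end{equation}

Let $\Sigma$ be the set of points of $\Q_\theta$ that lie in $\R^m\times\{0\}$ or on the $t$-axis. The restriction of $u$ to $\R^m\times\{0\}$ is $C^2$, and its restriction to the $t$-axis is $C^1$ with derivative $-Yu$. Thus $u(\delta_\rho\,\cdot)=T(\delta_\rho\,\cdot)+o(\rho^2)$ uniformly on $\Sigma$, and so $P_\rho-T(\delta_\rho\,\cdot)=o(\rho^2)$ on $\Sigma$. Since $\sup_\Sigma|\cdot|$ is a norm on the finite dimensional space $\mathcal P$, the same holds uniformly in $\Q_\theta$. Together with \eqref{approx}, this gives $\sup_{\Q_{\theta\rho}}|u-T|=o(\rho^2)$, which is the assertion.
\end{proof}

\end{document}
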